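# Excluding a Clique and a Biclique as Induced Minors Bounds Twin-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classes excluding a minor have bounded twin-width [Bonnet, Kim, Thomassé, and Watrigant, JACM '22]. We prove an induced counterpart: for all $t$ and $w$, the graphs with clique number at most $w$ and no $K_{t,t}$ induced minor have bounded twin-width. Neither hypothesis can be dropped. The theorem implies the one on minor-free classes, and it covers classes that have every clique as a minor. In particular, the twin-width of an even-hole-free graph is bounded by a function of its clique number.

## 1 Introduction

One of the founding results on twin-width is that it is bounded on every proper minor-closed class [6]. The proof orders the vertices by a depth-first search, and turns a large grid in the adjacency matrix into a large biclique minor. What remains true if we only exclude an *induced* minor?

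Interval graphs have no $K_{2,2}$ induced minor, yet their twin-width is unbounded [4]. We thus restrict ourselves to *weakly sparse* classes, those excluding some biclique as a subgraph. To our knowledge, it is open whether weakly sparse classes excluding an induced minor have bounded twin-width; see [5] for background on induced-minor-free classes. We settle this problem when the excluded induced minor is a biclique. Being weakly sparse then amounts to having bounded clique number.

**Theorem 1.** *For all integers $t,w$ there is an integer $d$ such that every graph with clique number at most $w$ and no $K_{t,t}$ induced minor has twin-width at most $d$.*

The second hypothesis is needed too, since subcubic graphs have unbounded twin-width [4].

A graph without $K_t$ minor has neither a $K_t$ subgraph nor a $K_{t,t}$ induced minor, so Theorem 1 contains the result of [6]. It also applies to classes that exclude no minor, the first examples being the *layered wheels* of Sintiari and Trotignon [13].

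The closest earlier work is by Alecu, Bonnet, Bureo Villafana, and Trotignon [2], who bound the twin-width of the layered wheels that they call neat and upward-restricted. Their graphs come with a prescribed tree and layering, and have logarithmic treewidth. In contrast, graphs of bounded clique number excluding both a biclique and a wall as induced minors have subpolynomial treewidth [7], which can be superpolylogarithmic [14]. Theorem 1 covers all of these graphs, and does not need the wall to be excluded.

An *$(s,l)$-constellation* consists of $s$ pairwise non-adjacent vertices and $l$ disjoint, pairwise non-adjacent induced paths, each of the vertices having a neighbor in each path. Chudnovsky, Hajebi, and Spirkl [8] proved that, for all $r,s,l$, every graph with a large enough biclique induced minor has the $r\times r$ wall as an induced minor or an induced $(s,l)$-constellation. Hence:

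**Corollary 2.** *For every $s$, the graphs with no $K_s$, no induced $(s,s)$-constellation, and no $s\times s$ wall induced minor have bounded twin-width.*

**Corollary 3.** *The twin-width of (theta, prism)-free graphs, and in particular of even-hole-free graphs, is bounded by a function of their clique number.*

*Proof.* A $(2,3)$-constellation contains an induced theta. A large wall induced minor yields an induced subdivision of a large wall or its line graph [1, Lemma 3.6], hence an induced theta or prism. So Corollary 2 applies. Finally, every theta and every prism contains an even hole. ∎

Let us sketch the proof of Theorem 1. A depth-first search is no longer enough: it may traverse a layered wheel one layer after the other, and the layers are pairwise adjacent. We build instead a laminar family of connected sets by iterating a variant of the Gyárfás path argument [10]. Contracting the children of one set, or the differences along a chain of sets, keeps the clique number bounded. These quotients are induced minors, so a theorem of Dvořák [9] bounds their expansion. Working with induced minors in this way, and keeping one representative per class of twins among the contracted sets, are techniques from [3].

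The main difficulty is to order the children of a set. We sort them by the position of a neighbor, break ties by another neighbor, and so on. A game shows that boundedly many rounds suffice, as otherwise many sets see the same vertices and form a biclique induced minor. We obtain the following detailed form of Theorem 1.

**Theorem 4.** *For all $t,w$ there is an integer $N$ with the following property. Every connected graph with clique number at most $w$ and no $K_{t,t}$ induced minor has a vertex ordering without intervals $A_1<\dots<A_N<B_1<\dots<B_N$ such that there is an edge between $A_i$ and $B_j$ for all $i,j$.*

Our bounds are huge, and we do not try to optimize them. We do not settle the problem for an arbitrary excluded induced minor. By Corollary 2, a counterexample excluding a planar graph would have to contain arbitrarily large constellations. Can constellations be handled as well?

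## 2 Preliminaries

### 2.1 Neighborhoods and quotients

For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]:=X\cup N(X)$. Two sets *touch* if they intersect or an edge joins them. The *touching graph* of a family of sets has one vertex per set, and an edge between any two sets that touch.

If $\mathcal F$ consists of pairwise disjoint connected sets of a graph $G$, we denote its touching graph by $G/\mathcal F$. The graphs $G/\mathcal F$ are exactly the *induced minors* of $G$. The clique number of $G$ is $\omega(G)$.

### 2.2 Twin-width

The *twin-width* of $G$ is the least $d$ such that one can go from the partition of $V(G)$ into singletons to $\{V(G)\}$ by merging two parts at a time, while every part is always fully adjacent or fully non-adjacent to all but at most $d$ other parts. It is the maximum of the twin-widths of the components. We only need the following.

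**Theorem 5** ([6]). *For every $N$ there is a $d$ such that every graph with a vertex ordering as in Theorem 4 has twin-width at most $d$.*

Indeed, the adjacency matrix in such an ordering has no division into $2N\times 2N$ non-zero blocks, so the grid theorem of [6] applies. Thus Theorem 4 implies Theorem 1.

### 2.3 Shallow minors and expansion

A *depth-$r$ minor* is a minor whose branch sets have radius at most $r$. A class has *bounded expansion* if, for every $r$, its depth-$r$ minors have bounded average degree. The next theorem strengthens a result of Kühn and Osthus [11].

**Theorem 6** ([9]). *For every $s$ and every graph $H$, the class of graphs with no $K_{s,s}$ subgraph and no induced subdivision of $H$ has bounded expansion.*

**Lemma 7.** *For all $t,w',r$ there is a $\delta$ with the following property. Let $\Gamma$ have no $K_{t,t}$ induced minor, with $\omega(\Gamma)\le w'$. Take a family of connected sets of $\Gamma$ of radius at most $r$, with every vertex in at most $r$ of them. Then its touching graph is $\delta$-degenerate.*

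*Proof.* By Ramsey's theorem, these graphs $\Gamma$ exclude a fixed biclique as a subgraph. They also have no induced subdivision of $K_{t,t}$, so they form a class of bounded expansion. Replacing every vertex by an $r$-clique preserves bounded expansion [12, Chapter 4]. The touching graph of any subfamily is a depth-$r$ minor of the resulting graph. ∎

### 2.4 Conventions

We fix $t,w\ge2$, and a connected graph $G$ on at least two vertices with $\omega(G)\le w$ and no $K_{t,t}$ induced minor. We fix $k\ge 2$, depending only on $t$ and $w$, such that any $k$ vertices of $G$ include $t$ pairwise non-adjacent ones. *Bounded* means bounded in terms of $t$, $w$, and the parameters of the statement at hand.

## 3 Preparatory lemmas: cutting a connected graph into pieces

The Gyárfás path argument removes a neighborhood and recurses on the components. We need to cut these components further.

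**Lemma 8.** *Let $\Gamma$ be a connected graph and $\emptyset\ne Y\subseteq V(\Gamma)$. Then $V(\Gamma)\setminus Y$ has an ordered partition into connected sets, called* pieces*, such that every piece $Q$ satisfies the following.*

- *(a) $Q$ has a neighbor in $Y$. If it has a neighbor in a later piece, then it has at least $k$ neighbors in $Y$.*
- *(b) $Q$ has at most $k$ neighbors in the union of the earlier pieces.*
- *(c) For every $Z\subseteq V(\Gamma)$ with $|Z|<k$, there is a set $Z^+\subseteq V(\Gamma)\setminus(Q\cup Z)$ of size at most $k+k2^{k+1}$ such that every component of $\Gamma[Q\setminus Z]$ with a neighbor outside $Q\cup Z$ has a neighbor in $Z^+$.*

*Proof.* Let $H:=\Gamma-Y$. Call $A\subseteq V(H)$ *admissible* if it is connected, has a neighbor in $Y$, and $|N_H(A)|\le k$. The components of $H$ are admissible. From an admissible set $A$ we will extract a piece $Q\subseteq A$ such that the components of $H[A\setminus Q]$ are admissible. We then recurse on these components, listing their pieces after $Q$. The neighbors of $Q$ in earlier pieces lie in $B:=N_H(A)$, which gives (b). Those in later pieces lie in $A\setminus Q$.

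Start with $Q:=A$, and throughout let $J:=H[Q\cup B]$. Suppose that, for some set $Z_0$ of at most $k$ vertices, $J-Z_0$ has $2k+1$ components that

- are contained in $Q$,
- have neighborhood exactly $Z_0$ in $J$, and
- can be assigned pairwise distinct neighbors in $Y$.

Then we remove one of them, say $T$, from $Q$. We repeat this as long as possible, and maintain the following invariant.

> $(*)$ Every component $A'$ of $H[A\setminus Q]$ is admissible. Moreover, whenever $|Z|\le k$, the set $N_H(A')\setminus Z$ is empty or lies in a single component $K$ of $J-Z$, and $K\cap Q$ has at least $k$ neighbors in $Y$.

Consider the removal of $T$, and fix $Z$ with $|Z|\le k$. At least $k$ of the other $2k$ components avoid $Z$. So if $Z_0\setminus Z$ is non-empty, it lies in one component $K_0$ of $J-T-Z$, and $K_0\cap (Q\setminus T)$ has at least $k$ neighbors in $Y$. A component $K$ of $J-Z$ that meets $T$ without being contained in $T$ satisfies $K\setminus T=K_0$. Components that miss $T$ are unchanged. Thus $(*)$ persists for every $A'$ with no neighbor in $T$.

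Every other $A'$ has $N_H(A')\subseteq T\cup Z_0$, by $(*)$ applied to $Z_0$. These sets merge with $T$ into one component, whose neighborhood in $H$ is $Z_0$. This component satisfies $(*)$ too.

Let $Q$ be the final set. It is connected, because $A$ is connected and $(*)$ with $Z=B$ lets us reroute every path through a component $A'$. If $Q\neq A$, the last removal left $Q$ with at least $2k$ neighbors in $Y$. This proves (a).

For (c), let $K$ be a component of $\Gamma[Q\setminus Z]$ with a neighbor outside $Q\cup Z$. If $K$ has a neighbor in $B\setminus Z$, select one. Otherwise $K$ is a component of $J-Z$, with a neighbor in $Y\setminus Z$ or in $A\setminus(Q\cup Z)$. In the latter case, $(*)$ gives it at least $k$ neighbors in $Y$. So in both cases we can select a neighbor in $Y\setminus Z$.

Let $Z^+$ be the set of selected vertices. If more than $2k\cdot2^k$ of them were in $Y$, then $2k+1$ components with distinct selected vertices would have the same neighborhood in $J$. Another removal would then be possible. ∎

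A *decomposition* of a connected graph $\Gamma$ on at least two vertices is a rooted tree of vertex sets, built as follows. Every *node* $D$ has a non-empty set $Y(D)\subseteq D$ of *ports*.

- The root is the node $V(\Gamma)$. It has a single, arbitrary port.
- The children of a node $D$ are its ports, seen as singletons, and the pieces given by Lemma 8 for $\Gamma[D]$ and $Y(D)$.
- Each of these pieces $Q$ with at least two vertices is a node. Its *center* $c(Q)$ is a port of $D$ with a neighbor in $Q$, and $Y(Q):=N(c(Q))\cap Q$.

By (b), the touching graph of the pieces of a node is $k$-degenerate. Therefore:

$$\text{the touching graph of the children of a node has clique number at most }\omega(\Gamma)+k+1. \tag{1}$$

Given non-root nodes $D_1\supsetneq D_1'\supsetneq D_2\supsetneq D_2'\supsetneq\dots\supsetneq D_n'$, the *rings* $R_i:=\{c(D_i)\}\cup(D_i\setminus D_i')$ form a *ring sequence*. They are pairwise disjoint, since $R_i\subseteq D'_{i-1}\setminus D'_i$, where $D_0'$ is the root.

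**Lemma 9.** *Suppose that $\Gamma$ has no $K_{t,t}$ induced minor and $\omega(\Gamma)\le w'$. Then rings are connected, and the touching graph of any ring sequence has bounded clique number.*

*Proof.* Let $E_0\supsetneq\dots\supsetneq E_m$ be the path of nodes from the root to $D'_n$. Let $\mathcal F$ consist of the children of $E_a$ other than $E_{a+1}$, over all $a<m$.

We first bound $\omega(\Gamma/\mathcal F)$. By (1), a large clique of $\Gamma/\mathcal F$ contains many pieces $F_1,\dots,F_s$ that are children of distinct nodes $E_{a_1}\supsetneq\dots\supsetneq E_{a_s}$.

For $i<s-k$, the piece $F_i$ has more than $k$ neighbors in its sibling $E_{a_i+1}$. By (b), $F_i$ is therefore earlier than this sibling. By (b) again, the set $Z_i$ of vertices of $F_i$ with a neighbor in $E_{a_i+1}$ has size at most $k$.

Contract the components of all the graphs $\Gamma[F_i\setminus Z_i]$ with $i<s-k$. They are pairwise non-adjacent, so the clique number grows by at most 1. Each such $F_i$ becomes a connected set of radius at most $2k$. Hence $s$ is bounded by Lemma 7.

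Next, $c(E_1),\dots,c(E_m)$ is an induced path. Indeed, $c(E_{a+1})$ is a port of $E_a$, while later centers lie in $E_{a+1}$, which has no neighbor of $c(E_a)$. The ring defined by $E_a$ and $E_b$ contains the subpath from $c(E_a)$ to $c(E_b)$. By (a), all its other members of $\mathcal F$ are within distance 2 of this subpath inside the ring. So it is connected.

Contracting these subpaths in $\Gamma/\mathcal F$ increases the clique number by at most 2, and turns the rings into sets of radius at most 2. We conclude by Lemma 7. ∎

## 4 Building a laminar family with sparse quotients

We define laminar families $\mathcal L_0\subseteq\dots\subseteq\mathcal L_k$ of connected sets of $G$. The *$j$-children* of $U\in\mathcal L_j$ are the maximal members of $\mathcal L_j$ properly contained in $U$.

The family $\mathcal L_0$ consists of $V(G)$ and the singletons. Let $j\ge1$. For each non-singleton $U\in\mathcal L_{j-1}$, let $\Gamma_{j,U}$ be the touching graph of the $(j-1)$-children of $U$, and fix a decomposition of it. We identify a set of vertices of $\Gamma_{j,U}$ with its union in $G$. We obtain $\mathcal L_j$ by adding to $\mathcal L_{j-1}$ the nodes of all these decompositions.

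We set $\mathcal L:=\mathcal L_k$, and *child* of a member of $\mathcal L$ means $k$-child. From now on, ring sequences come from the decompositions above. By (1) and Lemma 9:

$$\text{the children of a member of }\mathcal L\text{, and any ring sequence, have touching graphs of bounded clique number.}\tag{2}$$

For a non-singleton $S\in\mathcal L$, let $S_j$ be the smallest member of $\mathcal L_j$ containing $S$. Thus $S_0=V(G)$ and $S_k=S$. For $j\ge1$, the set $S_j$ is a node of the decomposition of $\Gamma_{j,S_{j-1}}$. Its children in that decomposition are its $j$-children. No $j$-child of $S_j$ contains $S$, so by laminarity:

$$\text{every child of }S\text{ is a union of }j\text{-children of }S_j.\tag{3}$$

Ordering the children of every member of $\mathcal L$ yields an ordering of $V(G)$ in which all members are intervals. We call such an ordering *compatible*.

**Lemma 10.** *For every $n\geq 2$ there is an $N$ with the following property. Let $C_1,\dots,C_N$ be non-empty vertex sets with $\max C_i\le\min C_{i+1}$ in a compatible ordering. Then some $n$ of them satisfy one of the following.*

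- *(i) They all equal the same singleton.*
- *(ii) They lie in a set $S\in\mathcal L$, no child of which meets two of them.*
- *(iii) They lie in distinct rings of a ring sequence.*

*Proof.* Pick $x_i\in C_i$. If $n+2$ of these vertices coincide, we get (i). Otherwise we may assume that they are distinct. In the tree of $\mathcal L$, they span a subtree with either a vertex of large degree or a long path of branching vertices.

In the first case, some $S\in\mathcal L$ has many children containing a picked vertex. Keep one picked vertex in each of them. The set $C_i$ of a kept vertex lies between the previous and the next kept vertices. Omitting the extreme ones and taking every third gives (ii).

In the second case, there is a long chain $S^1\supsetneq S^2\supsetneq\cdots$ with a picked vertex $x^b$ in each $S^b\setminus S^{b+1}$. After passing to a subchain, we may assume by symmetry that every $x^b$ is to the left of $S^{b+1}$. The set $C^b$ from which $x^b$ was picked lies between $x^{b-1}$ and $x^{b+1}$, hence in $S^{b-1}\setminus S^{b+2}$. Taking every third index and renaming, we get $C^b\subseteq S^b\setminus S^{b+1}$.

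The sets $S^b_0$ are all equal, and the sets $S^b_k$ are all distinct. So for some $j$ we can pass to a long subchain on which $S^b_{j-1}$ is constant and the sets $D^b:=S^b_j$ are distinct. They are nodes of one decomposition. By (3), $S^b$ contains $D^{b+1}$, and thus $C^b\subseteq D^b\setminus D^{b+2}$. The indices $b=2,5,8,\dots$ give (iii). ∎

A *star sequence* is a sequence $(\mathcal X_1,\dots,\mathcal X_n)$ of pairwise disjoint sets of children of one member of $\mathcal L$.

Vertex sets $A_1,\dots,A_n$ are *$r$-anchored* if there are a ring sequence $(R_1,\dots,R_n)$, indexed in any order, and at most $r$ star sequences with the following property. For every $i$ and $v\in A_i$, there are sets $W_0,\dots,W_s$ with $s\le r$ such that:

- $v\in W_0$ and $W_s=R_i$;
- consecutive sets touch;
- each of $W_0,\dots,W_{s-1}$ belongs to the $i$-th term of one of the star sequences.

**Lemma 11.** *For every $r\ge1$ there is an $n$ with the following property. If $A_1,\dots,A_n$ are $r$-anchored and $B_1,\dots,B_n$ are $r$-anchored, then some $A_i$ and $B_j$ do not touch.*

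*Proof.* We first delete indices on both sides until any two of the sets in the ring and star sequences are equal or disjoint.

*Two ring sequences.* Index them so that $R_i\subseteq E_{i-1}\setminus E_i$ and $R_i'\subseteq E'_{i-1}\setminus E'_i$, for two decreasing chains in $\mathcal L$. Let $m:=\lfloor n/2\rfloor$. If $E_m\cap E'_m=\emptyset$, keep the indices larger than $m$ on both sides. Otherwise we may assume that $E_m\subseteq E'_m$. Then keep the $R_i$ with $i>m$ and the $R'_i$ with $i\le m$.

*Star sequences at two distinct sets $S,S'$.* If the two sets intersect, say $S'\subsetneq S$, delete the index whose term includes the child of $S$ containing $S'$, if there is one.

*A star sequence at $S$ and a ring sequence.* Let $i$ be least such that $R_i$ meets $S$. Then $E_i$ is disjoint from $S$ or lies in one child of $S$, and it contains all later rings. Delete the index of $R_i$ and the index of that child, if any.

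At least $n/2-O(r^2)$ indices survive on each side. Let $\mathcal F$ be the family of sets used by these indices. By (2), $G/\mathcal F$ has clique number bounded in terms of $t,w,r$.

For each surviving index, its sequences $W_0,\dots,W_s$ together form a connected set of radius at most $r$ in $G/\mathcal F$. Every vertex of $G/\mathcal F$ lies in at most $2r$ of these sets. If every $A_i$ touched every $B_j$, their touching graph would contain a biclique with both sides of size $n/2-O(r^2)$. For large $n$ this contradicts Lemma 7. ∎

## 5 Sorting by means of a game

A *fan* of length $\ell$ consists of a finite index set $P$, non-singleton sets $S^1,\dots,S^\ell\in\mathcal L$, and injections $X^a$ from $P$ to the children of $S^a$. We require the *body* $\beta(p):=X^1(p)\cup\dots\cup X^\ell(p)$ to be connected for every $p\in P$. Note that a vertex of $G$ lies in at most $\ell$ bodies.

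We play against an adversary, with two kinds of moves.

- **Split.** We partition $P$ into two classes. The adversary restricts the fan to one of them.
- **Probe.** We choose a vertex $f(p)\in N[\beta(p)]$ for every $p$. The adversary restricts the fan to a subset of $P$ on which either $f$ is constant, or $f$ takes its values in pairwise distinct children of some $S\in\mathcal L$. In the second case $S$ is *appended* to the fan, with the injection that maps $p$ to the child containing $f(p)$.

We win when $|P|\le1$. A fan is *$d$-reducible* if we can force a win within $d$ moves.

**Lemma 12.** *For all $\ell,d$ there is an $r$ such that for every $n$ there is an $N$ with the following property. The index set of every $d$-reducible fan of length $\ell$ can be ordered so that, among any $N$ disjoint non-empty intervals, there are $n$, say $I_1,\dots,I_n$, for which the sets $\bigcup_{p\in I_i}\beta(p)$ are $r$-anchored.*

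*Proof.* We use induction on $d$. The statement is vacuous if $|P|\le1$. If the first move of our strategy is a split, we order each class by induction and put one before the other. All intervals but one then lie within a class.

Suppose that the first move is a probe $f$. For each vertex $v$, we order $f^{-1}(v)$ by induction.

For each non-singleton $S\in\mathcal L$, choose one *delegate* $p$ with $f(p)\in X$ for every child $X$ of $S$ that meets $f(P)$. Restricting to these delegates and appending $S$ is a legal answer of the adversary. So induction orders the delegates, and hence the corresponding children. We put the other children of $S$ last.

This defines a compatible ordering of $V(G)$. We order $P$ by the position of $f(p)$, and break ties with the orders of the sets $f^{-1}(v)$.

Given many disjoint intervals $I_i$, we apply Lemma 10 to the sets $f(I_i)$. In case (i), we conclude by induction. In the other two cases, we find $n$ intervals whose images $f(I_i)$ are $r'$-anchored, with $r'$ depending only on $\ell$ and $d$:

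- In case (iii), this is immediate.
- In case (ii), the delegates of the children of $S$ meeting $f(I_i)$ form an interval, and these intervals are disjoint. Their extended bodies cover $f(I_i)$, so induction applies.

Now add the $\ell$ star sequences whose $i$-th terms are $\{X^a(p):p\in I_i\}$. From any vertex of $\beta(p)$, a sequence of at most $\ell$ of the sets $X^a(p)$ leads to one that touches $\{f(p)\}$. Hence the unions of bodies are $(r'+\ell)$-anchored. ∎

## 6 Winning the game

All our strategies use a bounded number of moves, so fans keep a bounded length. If $|P|$ ever becomes bounded, we win by repeated splits. We may therefore assume that $P$ is large. We may also *discard* boundedly many indices, by splitting them off.

A set is *heavy* if it touches every body. It then remains heavy for the rest of the game.

**Lemma 13.** *If a fan of length $\ell$ has $k$ heavy singletons, then $|P|$ is bounded.*

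*Proof.* Remove the at most $k\ell$ indices whose body contains one of these $k$ vertices. As in the proof of Lemma 11, after removing at most $\ell^2$ more, any two sets $X^a(p)$ are equal or disjoint. By (2), the quotient of $G$ by these sets has bounded clique number.

By Lemma 7, the touching graph of the bodies has bounded degeneracy. So if $P$ is large, some $t$ bodies pairwise do not touch. Together with $t$ pairwise non-adjacent heavy vertices, they form a $K_{t,t}$ induced minor. ∎

We will repeatedly use the following observation. Suppose that we probe with all the $f(p)$ in a non-singleton set $U\in\mathcal L_{j-1}$. Then one of two things happens.

- **Concentrated outcome.** All the remaining $f(p)$ lie in one vertex of $\Gamma_{j,U}$, which is therefore heavy.
- **Spread outcome.** A set $S$ with $S_{j-1}=U$ is appended. The $f(p)$ lie in pairwise distinct vertices of $\Gamma_{j,U}$, and each of these vertices is contained in the corresponding new body.

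Indeed, an appended set is the smallest member of $\mathcal L$ containing all the $f(p)$. So it lies in $U$. If it lies in no $(j-1)$-child of $U$, then (3) applies.

**Lemma 14.** *Let $S$ be one of the sets of the fan, and $1\le j\le k$. With one probe, we can make a port or the center of $S_j$ heavy.*

*Proof.* By (3), every body contains a $j$-child of $S_j$. By Lemma 8(a), it therefore touches a port. We probe with $f(p)$ in such a port.

A concentrated outcome gives a heavy port. After a spread outcome, the bodies contain distinct ports. Then $S_j$ is not a root, and its center is adjacent to all its ports. ∎

**Lemma 15.** *If $k$ pairwise disjoint members of $\mathcal L_{k-1}$ are heavy, then we can win in a bounded number of moves.*

*Proof.* By Lemma 13, it suffices to obtain a heavy singleton inside each of them. So let $C\in\mathcal L_j\setminus\mathcal L_{j-1}$ be heavy, with $1\le j<k$. We show how to obtain a heavy member of $\mathcal L_{j-1}$ inside $C$; iterating then leads to a singleton.

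The set $C$ is a node of the decomposition of some $\Gamma_{j,U}$. Probe with all the $f(p)$ in $C$. A concentrated outcome is what we want. Otherwise a set $S$ with $S_{j-1}=U$ and $S_j\subseteq C$ is appended.

If $S_j\ne C$, then the ports and the center of $S_j$ lie in $C$, and Lemma 14 concludes.

If $S_j=C$, then Lemma 14 with $j+1$ gives a heavy $j$-child $C'$ of $C$. Either $C'\in\mathcal L_{j-1}$, or we probe inside $C'$ and land in one of the previous cases. ∎

**Lemma 16.** *There is a bounded $d$ with the following property. Let $P$ be a set of children of some $S\in\mathcal L$ with pairwise distinct neighborhoods. Then the fan of length 1 formed by $P$ is $d$-reducible.*

*Proof.* Consider a set $S$ of the current fan, with injection $X$. We say that $S$ is *$j$-matched* if there are vertices $g(p)\in N(X(p))\cap S_j$ lying in pairwise distinct $j$-children of $S_j$. This property survives all moves. We play in phases $0,1,\dots,k$.

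**Phase 0.** Let $Z$ be the set of heavy vertices of $G$ found so far. If $|Z|\ge k$, we win. Otherwise we discard the at most $2^k$ indices with $N(X(p))\subseteq Z$, and probe with $f(p)\in N(X(p))\setminus Z$. Either $Z$ grows and we repeat, or the $f(p)$ are distinct and $S$ is $0$-matched.

**Phase $j\ge1$.** We start with a $(j-1)$-matched set $S$. Let $U:=S_{j-1}$ and $\Gamma:=\Gamma_{j,U}$. Unless we win, the phase will end with a $j$-matched set, still denoted by $S$, such that $S_{j-1}=U$ and $c(S_j)$ exists and is heavy.

*Step 1: finding distinct neighbors inside $S_j$.* By (3), we may view each $X(p)$ as a connected set of vertices of $\Gamma$ inside the node $S_j$. These sets are disjoint, and have pairwise distinct neighbors $g(p)$ in $\Gamma$.

Let $Z$ be the set of heavy vertices of $\Gamma$ found so far. By Lemma 15 we may assume that $|Z|<k$. Discard the at most $2k$ indices such that $X(p)$ meets $Z$ or $g(p)\in Z$.

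For each $p$, choose a neighbor $h(p)\notin Z$ of $X(p)$ in $\Gamma$ so that the smallest node $D(p)$ containing $S_j$ and $h(p)$ is as small as possible. Probe with $f(p)\in h(p)\cap N(X(p))$. If the outcome is concentrated, then $Z$ grows and we repeat the step.

Otherwise a set $S'$ is appended, with injection $X'$, and the $h(p)$ are distinct. The node $D(p)$ is determined by the smallest member of $\mathcal L$ containing $S_j$ and $f(p)$. This member does not depend on $p$ when $S'$ is contained in $S_j$ or disjoint from it. When $S'\supsetneq S_j$, it equals $S'$ for all but at most one $p$. So after discarding at most one index, all the $D(p)$ equal one node $D$.

Suppose that $D\ne S_j$, and let $Q$ be the piece of $D$ containing $S_j$. By the choice of $h(p)$, the set $X(p)$ has no neighbor in $Q\setminus Z$. It is thus a component of $\Gamma[Q\setminus Z]$, and it has the neighbor $h(p)$ in $D\setminus(Q\cup Z)$. By Lemma 8(c) applied in $\Gamma[D]$, every $X(p)$ has a neighbor in a fixed bounded set $Z^+$ disjoint from $Z$. Boundedly many splits make a vertex of $Z^+$ heavy. Again $Z$ grows, and we repeat the step.

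After at most $k$ repetitions, we have either won or reached $D=S_j$. In the latter case $S'\subseteq S_j$ and $S'_{j-1}=U$.

*Step 2: descending.* If $S'_j=S_j$, then by (3) the $f(p)$ lie in distinct $j$-children of $S_j$. So $S$ is $j$-matched, and we go to Step 3.

Otherwise $S'$ lies in a $j$-child $C$ of $S_j$. Each $X(p)$ is a union of $j$-children of $S_j$ and misses $f(p)\in C$, so it is disjoint from $C$. Hence $X'(p)$ has a neighbor in $X(p)$. The sets $X(p)$ are disjoint unions of vertices of $\Gamma$, so $S'$ is $(j-1)$-matched. We return to Step 1 with $S'$ in place of $S$.

Suppose that this happens $2k$ times. The successive sets $S_j$ then include a chain $D^1\supsetneq\dots\supsetneq D^{2k}$ of nodes. For each odd $i$, Lemma 14 makes a port or the center of $D^i$ heavy. This vertex lies in $D^{i-1}\setminus D^{i+1}$, where $D^0:=U$. So we have $k$ distinct heavy vertices of $\Gamma$, and we win by Lemma 15.

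*Step 3: making the center heavy.* Every body now contains two adjacent $j$-children of $S_j$, one in $X(p)$ and one containing $f(p)$. By Lemma 8(a), one of them is a port or is adjacent to at least $k$ ports. After a split, the same alternative holds for all $p$.

In the second alternative, we repeatedly probe with $f(p)$ in a port that is not yet known to be heavy. After $k$ concentrated outcomes we win by Lemma 15. After a spread outcome, every body contains a port.

So we may assume that every body contains a port of $S_j$. A port lies in boundedly many bodies, hence $S_j$ has more than one port and is not a root. Its center $c(S_j)$ is therefore heavy, which ends the phase.

**Conclusion.** The center found in phase $j$ belongs to $\mathcal L_{j-1}$ and is disjoint from the final set $S_j$ of that phase. All the later centers lie inside this set. After phase $k$, we thus have $k$ pairwise disjoint heavy members of $\mathcal L_{k-1}$. We win by Lemma 15. ∎

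## 7 Wrapping up

It remains to assemble the ordering.

**Theorem 4.** *For all $t,w$ there is an integer $N$ with the following property. Every connected graph with clique number at most $w$ and no $K_{t,t}$ induced minor has a vertex ordering without intervals $A_1<\dots<A_N<B_1<\dots<B_N$ such that there is an edge between $A_i$ and $B_j$ for all $i,j$.*

*Proof.* Call two children $X,X'$ of a set $S\in\mathcal L$ *twins* if $N(X)=N(X')$. Distinct twins do not touch. For each $S$, keep one representative per twin class, and order the representatives by Lemmas 16 and 12. Then place the members of each class consecutively, at the position of their representative. This defines a compatible ordering of $V(G)$.

Let $r\ge1$ be the constant of Lemma 12, and let $n\ge k$ be as in Lemma 11 for this $r$. We take $N\geq k$ large enough for the following claim.

> **Claim.** Let $A_1<\dots<A_N$ be intervals, and let $I$ be the smallest interval containing them. Let $\mathcal B$ be a family of at least $k$ pairwise disjoint sets, each disjoint from $I$ and touching every $A_i$. Then there are pairwise disjoint $r$-anchored sets $A'_1,\dots,A'_n\subseteq I$, each touching every member of $\mathcal B$.

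To prove it, apply Lemma 10 to the $A_i$. Case (i) is impossible, and case (iii) gives the claim. So we may assume that many $A_i$ lie in a set $S\in\mathcal L$, no child of which meets two of them. We keep only those.

Suppose that a twin class meets $t+2$ of them. Then it has at least $t$ members. Moreover, some $A_i$ other than the first and the last is covered by members of the class, and these members lie in $I$. The common neighborhood of the class therefore meets every set of $\mathcal B$. It thus contains $t$ pairwise non-adjacent vertices, and we get a $K_{t,t}$ induced minor.

Hence every class meets at most $t+1$ of the $A_i$. Keep every $(t+2)$-th interval, omitting the first and the last kept ones. Now no class meets two kept intervals, and every class meeting one lies in $I$.

The representatives of the classes meeting $A_i$ form an interval in the order of Lemma 12, and these intervals are disjoint. Let $A_i'$ be the union of these representatives. By Lemma 12, some $n$ of the sets $A_i'$ are $r$-anchored. Every member of $\mathcal B$ meets $N(X)$ for some child $X$ meeting $A_i$. So it touches the representative of $X$, which proves the claim.

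Now suppose that intervals $A_1<\dots<A_N<B_1<\dots<B_N$ as in the statement exist. The claim with $\mathcal B=\{B_1,\dots,B_N\}$ gives sets $A'_1,\dots,A'_n$. Applied again, to the intervals $B_j$ with $\mathcal B=\{A'_1,\dots,A'_n\}$, it gives sets $B'_1,\dots,B'_n$. Both families are $r$-anchored, and every $A'_i$ touches every $B'_j$. This contradicts Lemma 11. ∎
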